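\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{ex}[df]{Example}
\theoremstyle{plain}
\newtheorem{prop}[df]{Proposition}
\newtheorem{thm}[df]{Theorem}
\newtheorem{lm}[df]{Lemma}
\newtheorem{cor}[df]{Corollary}
\newtheorem{fact}[df]{Fact}
\newtheorem{question}{Question}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}
\newtheorem{rk}[df]{Remark}

\newcommand{\acl}{\mathrm{acl}}
\newcommand{\dcl}{\mathrm{dcl}}
\newcommand{\acleq}{\mathrm{acl}^{eq}}
\newcommand{\dcleq}{\mathrm{dcl}^{eq}}
\newcommand{\Rel}{\mathrm{Rel}}
\newcommand{\ACF}{\mathrm{ACF}}
\newcommand{\ACFG}{\mathrm{ACFG}}
\newcommand{\ACFA}{\mathrm{ACFA}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
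\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\vect}[1]{\langle #1\rangle}

\title{Imaginaries in generic expansions of an arbitrary theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T$ be any complete theory and $V$ a definable abelian group of finite exponent on which $T$ eliminates $\exists^\infty$. We classify the imaginaries of the expansion of $T$ by a generic subgroup $G$ of $V$: they are weakly coded by $G^k$-orbits for actions of $V^k$ interpretable in $T$. We determine exactly when the quotient $V/G$ is the only new sort needed, extending d'Elb\'ee's theorem on $\ACFG$. The same method shows that a generic predicate always preserves elimination of imaginaries. The classification fails for $\Q$-vector spaces.
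\end{abstract}

\tableofcontents

\section*{Introduction}

The theory $\ACFG$ describes an algebraically closed field $K$ of characteristic $p>0$ together with a generic additive subgroup $G$. It was introduced by d'Elb\'ee~\cite{dE1}, who proved in~\cite[Theorem 2.15]{dE2} that it weakly eliminates imaginaries after adding the sort $K/G$. The construction of~\cite{dE1} asks nothing of a field of characteristic $p$, possibly with extra structure, except elimination of $\exists^\infty$. In particular it produces generic additive subgroups of
\textit{
\begin{enumerate}
\item algebraically closed valued fields;
\item models of $\ACFA_p$;
\item perfect $\omega$-free PAC fields.
\end{enumerate}}
As far as we know, the imaginaries of these expansions have not been described. The proof in~\cite{dE2} rests on an independence theorem, like those of Chatzidakis and Pillay~\cite[2.9]{CP} and of Kruckman and Ramsey~\cite{KrR}. No such tool is available over an arbitrary theory. We give a different argument, which needs no assumption beyond the one that makes the generic expansion exist.

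\begin{thm*}
Let $T$ be a complete theory and $V$ a $\emptyset$-definable module over a finite ring, on which $T$ eliminates $\exists^\infty$. Let $(M,G)$ be a model of the expansion $TG$ of $T$ by a generic submodule $G$ of $V$. For every imaginary $e$ of $(M,G)$ there are an action of some $V^k$ on a set $\cY$, both $\emptyset$-interpretable in $T$, and an orbit $\gamma\in\cY/G^k$, such that
$$\gamma\in\acleq(e)\quad\text{and}\quad e\in\dcleq(\gamma).$$
\end{thm*}

Section~\ref{sec_gen} contains the axiomatisation of $TG$ and the combinatorial tools. The main one, Proposition~\ref{prop_straight}, replaces an almost invariant definable set by an invariant one.

Section~\ref{sec_im} proves the theorem above (Theorem~\ref{thm_main}). We then show that $T^{eq}$ and $V/G$ suffice if and only if the interpretable homogeneous spaces of the groups $V^k$ with finite stabilisers have algebraic points (Theorem~\ref{thm_crit}). This holds for $\ACF_p$, which recovers d'Elb\'ee's theorem, and for \textit{(1)} and \textit{(2)}. It fails for \textit{(3)}, so the additional sorts are really needed.

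Section~\ref{sec_other} concerns two neighbouring constructions. We prove that a generic predicate adds no imaginaries to any theory eliminating $\exists^\infty$ (Theorem~\ref{thm_pred}). The earlier results known to us either assume an independence theorem~\cite[2.9]{CP} or assume o-minimality (Fratarcangeli~\cite{Fr}). We also show that the theorem above is false if the finite ring is replaced by $\Q$ (Example~\ref{ex_Q}). We do not obtain a classification for groups of infinite exponent.

Orbits of a predicate subgroup already appear as canonical parameters in Pillay's description of imaginaries in pairs of algebraically closed fields~\cite{Pi}, recently adapted to pseudofinite fields by Zhu~\cite{Zhu}. Hrushovski~\cite{Hr} showed how groupoids of a theory give rise to imaginaries of its expansion by a generic automorphism. Our replacement for the independence theorem is Schlichting's theorem on commensurable subgroups. The idea of applying a theorem of that kind to the graph of an almost equivariant map appears in the work of Kazhdan and Polishchuk~\cite{KP}.

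\medskip
\noindent\textbf{Conventions and notations.}
We fix a complete $L$-theory $T$. We replace it by $T^{eq}$ and assume that it eliminates quantifiers. Thus a model $M$ of $T$ contains all its imaginaries, and all extensions of models of $T$ are elementary. The term \emph{$L$-definable} allows parameters, and \emph{$\emptyset$-definable} means $L$-definable without parameters. The closures $\acl$ and $\dcl$ are those of $T$, whereas $\acleq$ and $\dcleq$ are computed among the imaginaries of the expansion. A tuple $c$ \emph{weakly codes} $e$ if $c\in\acleq(e)$ and $e\in\dcleq(c)$.

Until Section~\ref{sec_other}, $R$ is a finite ring and $V$ is a $\emptyset$-definable left $R$-module. For subgroups of a group of exponent $n$, take $R=\Z/n\Z$. We assume that $T$ \emph{eliminates $\exists^\infty$ on $V$}: in each definable family of subsets of $V$, the finite members have bounded size. For $\lambda\in R^k$, a $k$-tuple $w$ and a submodule $H$, we write
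$$\lambda w=\sum_i\lambda_iw_i,\qquad \Rel_H(w)=\{\lambda\in R^k\mid \lambda w\in H\}.$$
The submodule generated by $w$ is $\vect w$. Actions of $V^k$ are written additively. On $D\times V^k$, translations act on the second factor.

\section{Generalities on $TG$}\label{sec_gen}

\subsection{Transversals and commensurable subgroups}

A \emph{transversal} of a family of sets is a set meeting each of its members. The second part of the next lemma is a variant of the uses of $\exists^\infty$ in~\cite{CP} and~\cite[Theorem 5.2]{dE1}.

\begin{lm}\label{lm_trans}
Let $S$ be a set and $n<\omega$. Consider families of subsets of $S$ of size at most $n$.
\begin{enumerate}
\item If such a family $\cF$ has a finite transversal, then it has one which is invariant under all permutations of $S$ preserving $\cF$.
\item If $S$ is $L$-definable, $T$ eliminates $\exists^\infty$ on $S$, and the families $\cF_b$ are uniformly $L$-definable, then ``$\cF_b$ has a finite transversal'' is an $L$-definable condition on $b$.
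\end{enumerate}
\end{lm}

\begin{proof}
Call $K\subseteq S$ a \emph{core} if $\{F\setminus K\mid K\subseteq F\in\cF\}$ has no finite transversal. Every member of $\cF$ is a core, and cores have size at most $n$.

\textit{(1)} By assumption $\emptyset$ is not a core. So the union of the minimal cores is an invariant transversal. Suppose that it is infinite. By the $\Delta$-system lemma there are distinct minimal cores $(K_i)_{i<\omega}$ whose pairwise intersections are all equal to some $K$. Let $B\subseteq S\setminus K$ be finite. Some $K_i$ is disjoint from $B$. As $K_i$ is a core, some member of $\cF$ containing $K_i$ is disjoint from $B$. Hence $K$ is a core, contradicting the minimality of the $K_i$.

\textit{(2)} We use induction on $n$, the case $n=0$ being trivial. For nonempty $K$, being a core of $\cF_b$ is a definable condition by induction. So the union $B_b$ of those cores that are minimal among the nonempty ones is uniformly definable. By the proof of \textit{(1)}, $\cF_b$ has a finite transversal if and only if $B_b$ is a finite transversal. This is a definable condition.
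\end{proof}

The following is due to Schlichting~\cite{Sch} and to Bergman and Lenstra~\cite{BL}; see also~\cite[Theorem 4.2.4]{Wa}. We recall the standard proof, since we need the last clause.

\begin{fact}\label{fact_sch}
Let $\cH$ be a nonempty family of subgroups of an abelian group $A$ such that the indices $[H:H\cap H']$, for $H,H'\in\cH$, are bounded by an integer. There is a subgroup $N$ of $A$ which is invariant under all automorphisms of $A$ preserving $\cH$, and which contains with finite index the intersection of finitely many members of $\cH$.
\end{fact}

\begin{proof}
For an intersection $I$ of finitely many members of $\cH$, let $m(I)=\max_{H\in\cH}[I+H:H]$. Let $m$ be the least value of $m(I)$. Consider only those $I$ with $m(I)=m$, and put
$$N(I)=\bigcap\{I+H\mid H\in\cH,\ [I+H:H]=m\}.$$
If $J\leq I$ is a smaller finite intersection then $m(J)=m$, and $[J+H:H]=m$ implies $J+H=I+H$. Hence $I\leq N(I)\leq N(J)\leq I+H$ for some $H\in\cH$. For fixed $I$ the indices $[I+H:I]$ are bounded, so we may choose $J\leq I$ with $N=N(J)$ maximal. For any other $I'$ we get $N(I')\leq N(I'\cap J)=N$. Thus $N$ is the largest of the groups $N(I')$, and is invariant.
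\end{proof}

\begin{cor}[Brailovsky, Pasechnik and Praeger~\cite{BPP}]\label{cor_bpp}
Let a group $\Gamma$ act on a set, and let $\Sigma_0$ be a subset such that the sizes $|\Sigma_0\sd\sigma\Sigma_0|$, for $\sigma\in\Gamma$, are bounded by an integer. There is a $\Gamma$-invariant set $\Sigma$ with $\Sigma\sd\Sigma_0$ finite.
\end{cor}

\begin{proof}
In the $\F_2$-vector space having the ambient set as a basis, apply Fact~\ref{fact_sch} to the spans of the sets $\sigma\Sigma_0$. Let $\Sigma$ be the union of the supports of the elements of $N$.
\end{proof}

\subsection{Axioms and types}

Let $\Lambda$ be a submodule of $R^k$ and $D$ an $L$-definable set. A subset of $D\times V^k$ is \emph{$\Lambda$-small} if it is covered by finitely many sets of the form
$$\{(x,w)\mid\lambda w=u\},\qquad \lambda\in R^k\setminus\Lambda,\ u\in V.$$
By Lemma~\ref{lm_trans} with $S=(R^k\setminus\Lambda)\times V$, being $\Lambda$-small is definable in $L$-definable families.

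Let $T_G$ be the theory of models of $T$ with a predicate $G$ for a submodule of $V$. When $R$ is a field and $V$ is the home sort, the next result is in~\cite{dE1}.

\begin{prop}\label{prop_TG}
The theory $T_G$ has a model companion $TG$. Let $(M_1,G_1)$ and $(M_2,G_2)$ be models of $TG$, and let $f:A_1\to A_2$ be an $L$-elementary bijection between $\acl$-closed subsets with $f(G_1\cap A_1)=G_2\cap A_2$. Then $f$ is elementary.
\end{prop}

\begin{proof}
As $T_G$ is inductive, we have to axiomatise its existentially closed models. An existential sentence over $(M,G)$ is a finite disjunction of statements ``there is $w\in Y$ with $\Rel_G(w)=\Theta$'', where $Y\subseteq V^k$ is $L$-definable and $\Theta\leq R^k$. Such a statement holds in some extension if and only if there are $\Lambda\leq R^k$ and a linear map $u:\Lambda\to V(M)$ such that $u^{-1}(G)=\Lambda\cap\Theta$ and
$$\{w\in Y\mid \lambda w=u(\lambda)\text{ for all }\lambda\in\Lambda\}\quad\text{is not $\Lambda$-small.}$$
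Indeed, given a solution $w$, take $\Lambda=\Rel_{V(M)}(w)$ and $u(\lambda)=\lambda w$. Conversely, by compactness the displayed set has a point $w$ in an extension of $M$ with $\Rel_{V(M)}(w)=\Lambda$. Then $H=G+\{\theta w\mid\theta\in\Theta\}$ satisfies $H\cap V(M)=G$ and $\Rel_H(w)=\Theta$. The criterion is first order, so $TG$ exists.

For the second assertion, embed $M_1$ and $M_2$ in a model $M_3$ of $T$ so that $f$ becomes the identity and $M_1\cap M_2=A_1$. This is possible by full existence for algebraic independence~\cite[Proposition 1.5]{Ad}. Then $(G_1+G_2)\cap M_i=G_i$ for $i=1,2$. Extend $(M_3,G_1+G_2)$ to a model of $TG$ and use model completeness.
\end{proof}

\subsection{Invariant representatives}\label{sub_inv}

From now on $(M,G)$ is a monster model of $TG$, and $V$ stands for $V(M)$. We fix a small set $E=\acleq(E)$ of imaginaries, and let $\Gamma$ be the group of automorphisms of $(M,G)$ over $E$. An imaginary with finite $\Gamma$-orbit belongs to $E$. In particular a $\Gamma$-invariant $L$-definable set has its code in $E\cap M$. This subsection applies equally to a monster model of any other expansion of $T$.

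Let $Z$ and $S$ be $\Gamma$-invariant $L$-definable sets. Let $h$ be a $\Gamma$-equivariant $L$-definable map sending each $z\in Z$ to a subset of $S$ of size at most $n$. A subset $U\subseteq Z$ is \emph{$h$-small} if $\{h(z)\mid z\in U\}$ has a finite transversal.

\begin{prop}\label{prop_straight}
Let $Y\subseteq Z$ be $L$-definable, with $Y\sd\sigma Y$ $h$-small for all $\sigma\in\Gamma$. Let $U\subseteq Z$ be a $\Gamma$-invariant set with $U\cap Y$ $h$-small. There is a $\Gamma$-invariant $L$-definable set $Y^*\subseteq Z$, disjoint from $U$, such that $Y\sd Y^*$ is $h$-small.
\end{prop}

\begin{proof}
For $L$-definable $Y_1,Y_2\subseteq Z$, write $Y_1\approx_jY_2$ if there is a finite $B\subseteq S$ with $|h(z)\cap B|\geq j$ for all $z\in Y_1\sd Y_2$. These are equivalence relations. The relation $\approx_1$ says that the symmetric difference is $h$-small, and $\approx_{n+1}$ is equality.

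\begin{claim}
Let $1\leq j\leq n$. If $\sigma Y\approx_jY$ for all $\sigma\in\Gamma$, there is $Y'\approx_jY$ such that $\sigma Y'\approx_{j+1}Y'$ for all $\sigma\in\Gamma$.
\end{claim}

\begin{proof}[Proof of the claim]
Let $K$ range over the $j$-element subsets of $S$, and put $Z_K=\{z\mid K\subseteq h(z)\}$. Declare $Y_1$ and $Y_2$ to be $K$-equivalent if some finite $B_K\subseteq S\setminus K$ meets $h(z)$ for all $z\in Z_K\cap(Y_1\sd Y_2)$. Write $[Y_1]_K$ for the equivalence class. We make two observations.
\begin{enumerate}
\item[(a)] If $B$ witnesses $Y_1\approx_jY_2$ and $K\not\subseteq B$, then $[Y_1]_K=[Y_2]_K$, as witnessed by $B\setminus K$.
\item[(b)] If $B$ witnesses $Y_1\approx_jY_2$ and $[Y_1]_K=[Y_2]_K$ for all $K$, then $Y_1\approx_{j+1}Y_2$, as witnessed by $B\cup\bigcup_{K\subseteq B}B_K$.
\end{enumerate}
The $\Gamma$-conjugates of a parameter defining $Y$ form a type-definable set. So by saturation the witnesses for $\sigma Y\approx_jY$ can be taken of bounded size. By (a), Corollary~\ref{cor_bpp} applies to the set $\Sigma_0$ of all pairs $(K,[Y]_K)$. Let $\Sigma$ be the resulting invariant set. If $\Sigma$ contains exactly one pair with first coordinate $K$, let $F(K)$ be its second coordinate. Otherwise let $F(K)=[\emptyset]_K$. The map $F$ is $\Gamma$-equivariant, and $F(K)=[Y]_K$ except at finitely many distinct sets $K_1,\dots,K_r$.

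Choose $L$-definable sets $Y_i$ with $F(K_i)=[Y_i]_{K_i}$. Let $Y'$ agree with $Y_i$ on $Z_{K_i}\setminus\bigcup_{l<i}Z_{K_l}$, and with $Y$ outside $\bigcup_iZ_{K_i}$. Then $\bigcup_iK_i$ witnesses $Y'\approx_jY$. If $K\neq K_i$, then $K_i\setminus K$ meets $h(z)$ for all $z\in Z_{K_i}$, so changes made inside $Z_{K_i}$ do not affect the $K$-class. Hence $[Y']_K=F(K)$ for all $K$. By equivariance $[\sigma Y']_K=[Y']_K$ for all $K$ and $\sigma$. As $\sigma Y'\approx_jY'$, we conclude by (b).
\end{proof}

Applying the claim $n$ times gives a $\Gamma$-invariant $Y'\approx_1Y$. The set $U\cap Y'$ is $\Gamma$-invariant and $h$-small. By Lemma~\ref{lm_trans}, the family $\{h(z)\mid z\in U\cap Y'\}$ has a $\Gamma$-invariant finite transversal $B$. Take $Y^*=\{z\in Y'\mid h(z)\cap B=\emptyset\}$.
\end{proof}

\section{Imaginaries}\label{sec_im}

\begin{df}
An \emph{orbit sort} is a quotient $\cY/G^k$, where $\cY$ is a $\emptyset$-definable set with a $\emptyset$-definable action of $V^k$. An element $y+G^k$ of such a sort is an \emph{almost free orbit} if the stabiliser of $y$ in $V^k$ is finite.
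\end{df}

The elements of $M$ are the almost free orbits with $k=0$. The action of $V$ on itself gives the sort $V/G$. A finite tuple of almost free orbits is interdefinable with a single one, for the product action.

We keep $E$ and $\Gamma$ from Subsection~\ref{sub_inv}. We fix a finite product $D$ of sorts of $M$ and a set $X\subseteq D$ definable over $E$ in $(M,G)$. Our aim is to define $X$ over the almost free orbits lying in $E$.

\subsection{Supports and charts}

Let $M'\succ M$ be an $|M|^+$-saturated and strongly $|M|^+$-homogeneous $L$-structure, and put $V'=V(M')$. Let $\Gamma'$ be the group of automorphisms of $M'$ that extend an element of $\Gamma$. The restriction map $\Gamma'\to\Gamma$ is onto.

Let $\cG$ be the set of submodules $H\leq V'$ with $H\cap V=G$. For $H\in\cG$, any model of $TG$ extending $(M',H)$ is an elementary extension of $(M,G)$. For $x\in D(M')$, let $X(x,H)\in\{0,1\}$ be the truth value of ``$x\in X$'' in such a model. By Proposition~\ref{prop_TG}, it is well defined and depends only on $x$ and $H\cap\acl(Mx)$.

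A \emph{finite extension} of $G$ is a submodule of $V'$ containing $G$ with finite index. Such a submodule $W$ \emph{supports} $x$ if $X(x,H)$ depends only on $H\cap W$.

\begin{lm}[Least support]\label{lm_supp}
Every $x\in D(M')$ has a least support $W(x)$, and $W(x)\subseteq\acl(Mx)$.
\end{lm}

\begin{proof}
By Proposition~\ref{prop_TG} and compactness, the value $X(x,H)$ is decided by the trace of $H$ on some finite subset of $V'\cap\acl(Mx)$. As $\cG$ is compact in $2^{V'}$, one finite subset works for all $H$. So $x$ has a support contained in $\acl(Mx)$.

For each finite extension $A$ of $G$ lying in $\cG$, define $1_A:\cG\to\Q$ by $1_A(H)=1$ if $A\subseteq H$, and $1_A(H)=0$ otherwise. These functions are linearly independent: evaluate a linear relation at a minimal $A$ occurring in it. If $W$ is a finite extension of $G$, the possible values of $H\cap W$ are exactly the $A\in\cG$ contained in $W$. By counting, the corresponding functions $1_A$ form a basis of the space of functions of $H\cap W$. Therefore $X(x,\cdot)$ has a unique expansion in the $1_A$. The sum of $G$ and of those $A$ which occur in it is the least support.
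\end{proof}

Put $d(x)=[W(x):W(x)\cap V]$. A pair $(x,w)$ is \emph{marked} if $w=(w_1,\dots,w_k)$ contains exactly one representative of each coset of $G$ in $W(x)$. Its \emph{label} is $\ell=(k,\Lambda,\rho)$, where
$$\Lambda=\Rel_V(w),\qquad \rho=\{\Rel_H(w)\mid H\in\cG,\ X(x,H)=1\}.$$
Then $d(x)=[R^k:\Lambda]$, and $X(x,H)=1$ if and only if $\Rel_H(w)\in\rho$. Let $\cS_\ell$ be the set of marked pairs with label $\ell$. It is invariant under $\Gamma'$, because $X$ is $\Gamma$-invariant. It is also invariant under translation by $G^k$.

When a label $\ell=(k,\Lambda,\rho)$ is understood and $Y\subseteq D\times V^k$ is $L$-definable, we set
$$Y^\circ=\{(x,w)\in Y(M')\mid \Rel_V(w)\subseteq\Lambda\}.$$
This set is type-definable over $M$. By saturation it is empty if and only if $Y$ is $\Lambda$-small.

\begin{df}
An \emph{$\ell$-chart} is an $L$-definable set $Y\subseteq D\times V^k$, with finite fibres over $D$, such that $Y^\circ\subseteq\cS_\ell$ and every $(x,w)\in Y$ satisfies
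\begin{equation}\tag{$\dagger$}
x\in X\iff\Rel_G(w)\in\rho.
\end{equation}
\end{df}

The class of $\ell$-charts is closed under $L$-definable subsets, finite unions, translation by $G^k$ and the action of $\Gamma$.

\begin{lm}\label{lm_charts}
The function $d(x)$ has a maximum $d$ on $D(M')$. Only finitely many labels occur among the marked pairs $(x,w)$ with $d(x)=d$. For each such label $\ell$ there is an $\ell$-chart $Y$ with $\cS_\ell=Y^\circ+G^k$.
\end{lm}

\begin{proof}
Let $(x_0,w_0)$ be marked, with label $\ell=(k,\Lambda,\rho)$. Suppose that $(x,w)$ realises its $L$-type over $M$ in an elementary extension of $(M,G)$. Transporting the predicate along an $L$-elementary map $\acl(Mx)\to\acl(Mx_0)$ over $M$ that sends $(x,w)$ to $(x_0,w_0)$ gives an element of $\cG$. So $(x,w)$ satisfies $(\dagger)$, by Proposition~\ref{prop_TG}. By compactness, $(\dagger)$ holds on an $L$-definable set $Y$ with $(x_0,w_0)\in Y(M')$. Since $w_0\in\acl(Mx_0)$, we may shrink $Y$ so that it has finite fibres over $D$. We may also assume that $\lambda w=\lambda w_0$ on $Y$ for all $\lambda\in\Lambda$.

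Let $(x,w)\in Y(M')$. By $(\dagger)$, $X(x,H)=1$ if and only if $\Rel_H(w)\in\rho$. In particular $W(x)\subseteq G+\vect w$. There are two cases.
\begin{itemize}
\item If $\Rel_V(w)\supsetneq\Lambda$, then $d(x)\leq[R^k:\Rel_V(w)]<d(x_0)$.
\item If $\Rel_V(w)=\Lambda$, there is an isomorphism $V+\vect{w_0}\to V+\vect w$ fixing $V$ and sending $w_0$ to $w$. The functions $X(x_0,\cdot)$ and $X(x,\cdot)$ depend only on the traces of $H$ on these two modules, and the isomorphism carries one function to the other. So it carries $W(x_0)$ to $W(x)$, and $(x,w)\in\cS_\ell$.
\end{itemize}
Thus $Y$ is an $\ell$-chart, and $d(x)\leq d(x_0)$ on its projection to $D(M')$.

By saturation, finitely many of these projections cover $D(M')$. Hence $d$ exists. If $d(x)=d$ and $(x,w)$ lies in one of these finitely many charts, we are in the second case. Any other marked pair above $x$ is obtained from $(x,w)$ by permuting the coordinates of $w$ and adding an element of $G^k$. Permuting the coordinates of a chart gives a chart for the permuted label. So it remains to add all the permuted charts to our finite list and to take, for each label, the union of the charts with that label.
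\end{proof}

\subsection{Almost invariant charts}

In this subsection $\ell=(k,\Lambda,\rho)$ is one of the finitely many labels of Lemma~\ref{lm_charts}. We write $\cS$ for $\cS_\ell$, and ``chart'' means $\ell$-chart.

\begin{lm}\label{lm_shift}
If $Y_1$ and $Y_2$ are charts, then $Y_1^\circ$ meets $Y_2^\circ+g$ for only finitely many $g\in G^k$.
\end{lm}

\begin{proof}
Let $(x,w)\in Y_1^\circ$ and $(x,w')\in Y_2^\circ$. Both pairs are marked. So $w=\varsigma(w')+g$ for a unique permutation $\varsigma$ of the coordinates and a unique $g\in G^k$. The set of such triples $(x,w,w')$ is type-definable over $M$. By saturation only finitely many pairs $(\varsigma,g)$ occur.
\end{proof}

\begin{prop}\label{prop_invcharts}
There is a finite set of charts $Y$, each with $Y^\circ\neq\emptyset$, such that
\begin{enumerate}
\item the sets $Y^\circ+G^k$ cover $\cS$;
\item for each of these charts, the sets $(\sigma Y)^\circ$, for $\sigma\in\Gamma$, fall into finitely many classes under translation by $G^k$.
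\end{enumerate}
\end{prop}

\begin{proof}
Choose a chart $Y_0$ with $\cS=Y_0^\circ+G^k$. Its $\Gamma$-conjugates have the same property. Let $\Z[\cS/G^k]$ be the free abelian group on the set of $G^k$-orbits in $\cS$, and define
$$A=\Z[\cS/G^k]\oplus(V')^k,\qquad \iota:\cS\to A,\quad \iota(x,w)=\big((x,w)+G^k,\ w\big).$$
The group $\Gamma'$ acts on $A$ and $\iota$ is equivariant. Viewing $G^k$ inside the second summand, we have $\iota(s+g)=\iota(s)+g$. For a conjugate $Y$ of $Y_0$, let $A_Y$ be the subgroup generated by $\iota(Y^\circ)$. These subgroups are permuted transitively by $\Gamma'$.

\begin{claim}
Each $A_Y\cap G^k$ is finite, and the indices $[A_Y:A_Y\cap A_{Y'}]$ are bounded.
\end{claim}

\begin{proof}[Proof of the claim]
An element of $A_Y$ with first coordinate $0$ is an integer combination of differences $\iota(s)-\iota(s')$, where $s,s'\in Y^\circ$ lie in the same $G^k$-orbit. By Lemma~\ref{lm_shift} there are finitely many such differences. They generate a finite subgroup of $G^k$, since $V$ has finite exponent.

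For the second assertion we may assume that $Y'=Y_0$. By Lemma~\ref{lm_shift} there is a finite $F\subseteq G^k$ with $Y^\circ\subseteq Y_0^\circ+F$. Equivalently, $Y\setminus(Y_0+F)$ is $\Lambda$-small. The existence of such an $F$ of size at most $r$ is a condition on the parameter of $Y$ that is definable in $(M,G)$. By saturation, one value of $r$ works for all conjugates $Y$ of $Y_0$. Then $A_Y\subseteq A_{Y_0}+\vect F$, and $|\vect F|\leq|R|^r$.
\end{proof}

By Fact~\ref{fact_sch} there is a $\Gamma'$-invariant subgroup $N\leq A$ containing with finite index some intersection $A_{Y_1}\cap\dots\cap A_{Y_m}$. By the claim, $N\cap G^k$ is finite. Consider
$$\chi:\cS\to A/N,\qquad \chi(s)=\iota(s)+N.$$
By Lemma~\ref{lm_shift}, $Y_1^\circ$ is covered by finitely many sets $U^\circ$, where
$$U=Y_1\cap(Y_2+g_2)\cap\dots\cap(Y_m+g_m),\qquad g_i\in G^k.$$
Put $g_1=0$. For $s,s'\in U^\circ$ and all $i\leq m$ we have
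$$\iota(s)-\iota(s')=\iota(s-g_i)-\iota(s'-g_i)\in A_{Y_i}.$$
So $\chi$ is constant on $U^\circ$, and hence on each translate $U^\circ+g$ with $g\in G^k$. These translates cover $\cS$. As $N\cap G^k$ is finite, $\chi$ takes a given value on only finitely many of them. Consequently every nonempty fibre of $\chi$ is of the form $Y^\circ$ for a chart $Y$, and there are finitely many fibres up to translation by $G^k$. The group $\Gamma'$ permutes the fibres. We conclude by choosing one chart for each translation class of nonempty fibres.
\end{proof}

\subsection{Weak elimination of imaginaries}

Let $C$ be the set of almost free orbits that belong to $E$. It contains $E\cap M$.

\begin{lm}\label{lm_step}
Let $Y$ be one of the charts of Proposition~\ref{prop_invcharts}. There is a $\Gamma$-invariant $L$-definable set $D_Y\subseteq D$ such that $X\cap D_Y$ is definable over $C$ and $D_Y(M')$ contains the projection of $Y^\circ$.
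\end{lm}

\begin{proof}
We first attach an almost free orbit to $Y$. Choose a $\emptyset$-definable family $(Y_b)_b$ of subsets of $D\times V^k$ containing $Y$. Let $\cY$ be the set of all translates $Y_b+v$, for $v\in V^k$, modulo $\Lambda$-small symmetric difference. Smallness is definable in families, so $\cY$ is a $\emptyset$-definable set of $M$, and translation is a $\emptyset$-definable action of $V^k$ on it. Two translates $Y',Y''$ have the same class if and only if $(Y')^\circ=(Y'')^\circ$.

Let $\kappa\in\cY$ be the class of $Y$, and let $N_\kappa\leq V^k$ be its stabiliser. If $(x,w)\in Y^\circ$ and $v\in N_\kappa$, then $(x,w+v)\in Y^\circ$. As $Y$ has finite fibres, $N_\kappa$ is finite. So $\gamma=\kappa+G^k$ is an almost free orbit. By Proposition~\ref{prop_invcharts}\,\textit{(2)} it has finitely many $\Gamma$-conjugates. Hence $\gamma\in C$.

The $L$-definable set $O=\kappa+V^k$ is therefore $\Gamma$-invariant. For $\lambda\in R^k$, let $\ker\lambda=\{v\in V^k\mid\lambda v=0\}$. For $(x,y)\in D\times O$ put
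$$h(x,y)=\{(\lambda,\ y+\ker\lambda)\mid\lambda\in R^k\setminus\Lambda\}.$$
This map is as in Subsection~\ref{sub_inv}. Define
$$\theta:D\times V^k\to D\times O,\qquad\theta(x,w)=(x,\kappa-w).$$
The image under $\theta$ of a $\Lambda$-small set is $h$-small. Since $N_\kappa$ is finite, the preimage of an $h$-small set is $\Lambda$-small.

Let $\sigma\in\Gamma$. Then $\sigma\kappa=\kappa+g$ for some $g\in G^k$, and
$$\sigma(\theta(Y))=\{(x,\kappa+g-w)\mid(x,w)\in\sigma Y\}=\theta(\sigma Y-g).$$
The set $\sigma Y-g$ has class $\kappa$. So $\theta(Y)\sd\sigma(\theta(Y))$ is $h$-small.

Let $U$ be the set of $(x,y)\in D\times O$ for which there is $w\in V^k$ such that $y+w\in\gamma$ and $(x,w)$ does not satisfy $(\dagger)$. This set is $\Gamma$-invariant. We check that $U\cap\theta(Y)$ is $h$-small. Outside a $\Lambda$-small subset of $Y$, a point $(x,w_0)\in Y$ satisfies $(x,w_0+v)\in Y$ for all $v\in N_\kappa$. For such a point, $\kappa-w_0+w\in\gamma$ implies $w\in w_0+v+G^k$ for some $v\in N_\kappa$. Then $\Rel_G(w)=\Rel_G(w_0+v)$, so $(x,w)$ satisfies $(\dagger)$. Thus $\theta(x,w_0)\notin U$.

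Proposition~\ref{prop_straight} now gives a $\Gamma$-invariant $L$-definable set $Y^*\subseteq D\times O$, disjoint from $U$, with $Y^*\sd\theta(Y)$ $h$-small. Let $D_Y$ be its projection to $D$. The set $Y\setminus\theta^{-1}(Y^*)$ is $\Lambda$-small, so $\theta(Y^\circ)\subseteq Y^*(M')$ and $D_Y(M')$ contains the projection of $Y^\circ$. Finally, $V^k$ is transitive on $O$ and $Y^*\cap U=\emptyset$. Hence
$$x\in X\cap D_Y\iff\exists y\,\exists w\ \big((x,y)\in Y^*\ \wedge\ y+w\in\gamma\ \wedge\ \Rel_G(w)\in\rho\big).$$
The parameters of this formula are $\gamma$ and the code of $Y^*$. Both are in $C$.
\end{proof}

\begin{thm}\label{thm_main}
Every imaginary of $(M,G)$ is weakly coded by an almost free orbit. In particular, $TG$ has weak elimination of imaginaries in the orbit sorts.
\end{thm}

\begin{proof}
We show that every $E$-definable set $X\subseteq D$ is definable over $C$, by induction on the number $d$ of Lemma~\ref{lm_charts}.

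If $d=1$, then $W(x)\subseteq V$ for all $x$, so $X(x,H)$ does not depend on $H$. By Proposition~\ref{prop_TG}, membership in $X$ then depends only on the $L$-type over $M$. By compactness $X$ is $L$-definable, so its code is in $E\cap M\subseteq C$.

Assume $d>1$. Let $D^*$ be the union of the sets $D_Y$ of Lemma~\ref{lm_step}, taken over the finitely many labels of Lemma~\ref{lm_charts} and the finitely many charts of Proposition~\ref{prop_invcharts}. Then $X\cap D^*$ is definable over $C$, and $D^*(M')$ contains every $x$ with $d(x)=d$. The set $X_1=X\setminus D^*$ is $E$-definable. For $x\in D^*(M')$ the function $X_1(x,\cdot)$ is zero, and for other $x$ it equals $X(x,\cdot)$. So the number attached to $X_1$ is smaller than $d$, and $X_1$ is definable over $C$ by induction.

Now let $e$ be an imaginary. It is a canonical parameter of some definable set $X$. Taking $E=\acleq(e)$, we find a finite tuple from $C$ over which $e$ is definable. This tuple is interdefinable with one almost free orbit.
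\end{proof}

\begin{rk}\label{rk_full}
If $\gamma$ weakly codes $e$, then $e$ is interdefinable with the finite set of conjugates of $\gamma$ over $e$. So adding codes for finite subsets of the orbit sorts gives full elimination of imaginaries. Recall that finite sets are not coded in $(K,K/G)$ for $\ACFG$~\cite[Example 2.16]{dE2}.
\end{rk}

\subsection{When the quotient $V/G$ is enough}

Let $\pi:V\to V/G$ be the projection. We apply it to tuples coordinatewise.

\begin{thm}\label{thm_crit}
The following are equivalent.
\begin{enumerate}
\item Every imaginary of $(M,G)$ is weakly coded by a tuple from $M\cup V/G$.
\item For every $k$ and every $\emptyset$-definable action of $V^k$, each $V^k$-orbit with finite stabilisers contains a point algebraic over the code of the orbit.
\end{enumerate}
In particular \textit{(1)} does not depend on the completion of $TG$.
\end{thm}

\begin{proof}
\textit{(2)} implies \textit{(1)}. By Theorem~\ref{thm_main} it is enough to treat an almost free orbit $\gamma$. Let $O$ be the $V^k$-orbit containing $\gamma$. Its code is in $\dcleq(\gamma)$, so there is $y\in O\cap\acleq(\gamma)$. Choose $v$ with $y+v\in\gamma$. The stabiliser of $y$ is finite, so there are finitely many possibilities for $\pi(v)$. Hence $(y,\pi(v))$ weakly codes $\gamma$.

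\textit{(1)} implies \textit{(2)}. We first prove the following.

\begin{claim}
Let $B=\acl(B)$ be a small subset of $M$ and $\beta$ a finite tuple from $V/G$.
\begin{enumerate}
\item[(a)] $\acleq(B\beta)\cap M=B$.
\item[(b)] If an almost free orbit $y+G^k$ is in $\dcleq(B\beta)$, then $y+V^k$ has a point in $B$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of the claim]
For (a), let $y\in\acleq(B\beta)\cap M$. In both cases let $A\subseteq M$ be a small $\acl$-closed set containing $B$, $y$ and representatives of $\beta$. By~\cite[Proposition 1.5]{Ad} there is an $L$-elementary map $f:A\to M'$ over $B$ with $f(A)\cap M=B$. Put
$$H=G+\{u-f(u)\mid u\in V\cap A\}.$$
If $u-f(u)\in V$, then $f(u)\in B$ and $u=f(u)$. So $H\cap V=G$. If $g\in G$ and $g+u-f(u)\in f(A)$, then $g+u\in B$, so $g\in A$ and $g+u-f(u)=f(g)$. Conversely $f(g)=g-(g-f(g))\in H$ for $g\in G\cap A$. So $H\cap f(A)=f(G\cap A)$. In a model $(M^*,G^*)$ of $TG$ extending $(M',H)$, the map $f$ is therefore elementary. It fixes $B$, and it fixes $\beta$ by the choice of $H$.

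(a) The element $f(y)$ is one of the finitely many conjugates of $y$ over $B\beta$, all of which lie in $M$. Hence $f(y)\in B$ and $y=f(y)$.

(b) We have $f(y)=y+g$ for some $g\in(G^*)^k$. The stabiliser of $y$ is finite, so $g\in\acl(y,f(y))\subseteq M'$ and $g\in H^k$. Write $g=v+v'$, with $v$ in $M$ and $v'$ in $f(A)$. Then $y+v=f(y)-v'$ belongs to $M\cap f(A)=B$.
\end{proof}

Let $O$ be an orbit as in \textit{(2)}, with code $t$. For $\gamma\in O/G^k$, let $B_\gamma=\acleq(\gamma)\cap M$. By \textit{(1)} there is a tuple $\beta$ from $V/G$ with $\gamma\in\dcleq(B_\gamma\beta)$. By (b), $O$ has a point in $B_\gamma$. Any other $\gamma'\in O/G^k$ is definable over $\gamma$ and a tuple from $V/G$. So (a) gives $B_{\gamma'}\subseteq B_\gamma$, and by symmetry $B_\gamma$ does not depend on $\gamma$. Being small and invariant over $t$, it is contained in $\acleq(t)\cap M$. This set is $\acl(t)$, by (a).
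\end{proof}

Condition \textit{(2)} is automatic when every $\acl$-closed set is a model, for instance when $T$ has definable choice. It also holds for many fields with extra structure. We write $\overline A$ for the field-theoretic algebraic closure of $A$.

\begin{cor}\label{cor_fields}
Let $T$ be the theory of an algebraically closed field $K$ of characteristic $p>0$ with additional structure, eliminating $\exists^\infty$ on $K$. Assume that $\acl(A_1\cup A_2)\cap K=\overline{A_1\cup A_2}$ whenever $A_i=\acl(A_i)\cap K$ for $i=1,2$. If $G$ is a generic additive subgroup of $K$, then every imaginary of the expansion is weakly coded by imaginaries of $T$ and elements of $K/G$.
\end{cor}

\begin{proof}
We check condition \textit{(2)}. Let $O$ be a $K^k$-orbit with finite stabiliser and code $t$, and put $B=\acl(t)\cap K$. The stabiliser is contained in $B^k$. Pick $y\in O$ and a small set $A=\acl(A)\cap K$ with $y\in\dcl(A)$. Note that $B\subseteq A$. Enumerate $A$ and let $q$ be the $L$-type of $yA$ over $\acl(t)$. By~\cite[Proposition 1.5]{Ad} there are realisations $y_1A_1$ and $y_2A_2$ of $q$ with $\acl(A_1)\cap\acl(A_2)=\acl(t)$.

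There is a third realisation $y_3A_3$ with $A_3$ algebraically independent from $A_1A_2$ over $B$. To see this, fix a finite subtuple of $A$ and take the Zariski closure of the set of its conjugates over $\acl(t)$. This variety is invariant over $\acl(t)$, so its irreducible components are defined over $B$. Since $q$ is complete, all the conjugates lie in one component. So the variety is irreducible and defined over $B$. By compactness, some realisation of $q$ is generic over $A_1A_2$ in all these varieties.

Choose $v_{ij}\in K^k$ with $y_j=y_i+v_{ij}$. As the stabiliser is finite, the coordinates of $v_{ij}$ lie in $\overline{A_iA_j}$. Moreover $v_{12}-v_{13}+v_{23}\in B^k$. So each coordinate of $v_{12}$ belongs to
$$\overline{A_1A_2}\cap(\overline{A_1A_3}+\overline{A_2A_3})=A_1+A_2.$$
This equality is~\cite[Lemma 5.16]{dE1}. It holds because the field type of $A_3$ over $\overline{A_1A_2}$ is finitely satisfiable in $B$. Write $v_{12}=u_1-u_2$ with $u_i\in A_i^k$. Then $y_1+u_1=y_2+u_2$ is a point of $O$ in $\acl(A_1)\cap\acl(A_2)=\acl(t)$.
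\end{proof}

\begin{ex}[Valued fields and difference fields]
For $T=\ACF_p$, Corollary~\ref{cor_fields} is~\cite[Theorem 2.15]{dE2}. Algebraically closed valued fields are algebraically bounded~\cite{vdD}, and they eliminate imaginaries in the geometric sorts~\cite{HHM}. In characteristic $p$, their expansion by a generic additive subgroup therefore weakly eliminates imaginaries in the geometric sorts together with $K/G$. The completions of $\ACFA_p$ also satisfy the hypotheses, and they eliminate imaginaries~\cite{CH99}. For them the sorts $K$ and $K/G$ suffice.
\end{ex}

\begin{ex}[$K/G$ is not enough for $\omega$-free PAC fields]
Let $K$ be a saturated perfect $\omega$-free PAC field of characteristic $p$. Its theory eliminates $\exists^\infty$, and $\acl$ on $K$ is relative field-theoretic algebraic closure~\cite{CH04,CP}. Let $\wp(v)=v^p-v$, and let $v\in K$ act on $K$ by $y\mapsto y+\wp(v)$. The stabilisers equal $\F_p$. The orbits are the cosets of $\wp(K)$, and there are infinitely many of them because $K$ is $\omega$-free.

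Suppose that condition \textit{(2)} holds. By compactness, some $\emptyset$-definable set $Z\subseteq K$ meets each coset in a finite nonempty set. As $Z$ is infinite, we can choose $z\in Z$ and $v\in K$ algebraically independent over $\F_p$. But both are algebraic over the single element $z+\wp(v)$, a contradiction. The proof of Theorem~\ref{thm_crit} shows that some element of the orbit sort $K/\wp(G)$ is not weakly coded by imaginaries of $K$ and elements of $K/G$.
\end{ex}

\section{Imaginaries in other generic constructions}\label{sec_other}

\subsection{Generic predicates}

Let $T$ eliminate $\exists^\infty$ on its home sort, and let $S$ be a $\emptyset$-definable subset of that sort. By~\cite[Theorem 2.4 and Corollary 2.6]{CP}, the expansion of $T$ by a predicate $P\subseteq S$ has a model companion $T_P$. In models of $T_P$, an $L$-elementary bijection between $\acl$-closed sets is elementary as soon as it preserves $P$.

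\begin{thm}\label{thm_pred}
Every imaginary of a model of $T_P$ is interdefinable with an imaginary of $T$. In particular, if $T$ eliminates imaginaries, then so does every completion of $T_P$.
\end{thm}

\begin{proof}
Work in a monster model $(M,P)$. Define $E$, $\Gamma$, $M'$, $\Gamma'$ and $X\subseteq D$ as before. We show that $X$ is definable over $E\cap M$.

For $x\in D(M')$ and $H\subseteq S(M')$ with $H\cap M=P$, define $X(x,H)$ as in Section~\ref{sec_im}. By compactness it depends only on the trace of $H$ on a finite subset of $(S(M')\cap\acl(Mx))\setminus M$. The finite subsets of $S(M')\setminus M$ with this property are closed under intersection, so there is a least one, $W(x)$. Call $(x,w)$ marked if $w=(w_1,\dots,w_k)$ enumerates $W(x)$ without repetition. Its label is $(k,\rho)$, where $\rho$ is the set of all $\{i\mid w_i\in H\}$ with $X(x,H)=1$. The role of $(\dagger)$ is played by
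\begin{equation}\tag{$\ddagger$}
x\in X\iff\{i\mid w_i\in P\}\in\rho.
\end{equation}

By compactness, a marked pair with label $(k,\rho)$ lies in $Y(M')$ for an $L$-definable $Y\subseteq D\times S^k$ on which $(\ddagger)$ holds and the $w_i$ are distinct. Let $Y^\circ$ be the set of $(x,w)\in Y(M')$ with no $w_i$ in $M$. Every point of $Y^\circ$ is marked with label $(k,\rho)$. Every other $(x,w)\in Y(M')$ has $|W(x)|<k$. Finitely many projections of such sets cover $D(M')$, so $|W(x)|$ has a maximum $d$. If $d=0$, then $X$ is $L$-definable and we are done.

Assume $d>0$. Permuting coordinates and taking finite unions, we get for each $\rho$ an $L$-definable set $Y$ on which $(\ddagger)$ holds, such that $Y^\circ$ is the set of all marked pairs with label $(d,\rho)$. This set is $\Gamma'$-invariant. So $Y\sd\sigma Y$ is $h$-small for all $\sigma\in\Gamma$, where $h(x,w)=\{w_1,\dots,w_d\}$. Apply Proposition~\ref{prop_straight}, taking for $U$ the set where $(\ddagger)$ fails. We obtain a $\Gamma$-invariant $L$-definable set $Y^*$ on which $(\ddagger)$ holds, with $(Y^*)^\circ=Y^\circ$. The intersection of $X$ with the projection of $Y^*$ is definable over the code of $Y^*$, which is in $E\cap M$. Removing these projections from $X$, for all $\rho$, lowers $d$. We conclude by induction.

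So every imaginary $e$ is weakly coded by some $c\in M$. The finite set of conjugates of $c$ over $e$ has a code in $M$, and this code is interdefinable with $e$.
\end{proof}

\subsection{Infinite rings of scalars}

Generic submodules often exist over infinite rings as well, and one would like Theorem~\ref{thm_main} to hold whenever they do. It does not, even if orbits with infinite stabilisers are allowed. The obstruction is the classical non-splitting of the universal cover of $\mathrm{PSL}_2(\mathbb R)$.

\begin{ex}[A generic $\Q$-subspace]\label{ex_Q}
Let $V$ be a $\Q$-vector space of dimension at least $2$, with a named element $v_0\neq0$. Let $\cB$ be the quotient of $\mathbb R\times V$ by the identifications $(s+1,v)\sim(s,v+v_0)$. The formula
$$\delta([s,v],[s',v'])=v'-v+\lfloor s'-s\rfloor v_0$$
gives a well-defined map $\delta:\cB^2\to V$. Let $T$ be the theory of the two-sorted structure $M=(V,\cB,\delta)$.

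For $u\in V$, the map $\tau_u[s,v]=[s,v+u]$, extended by the identity on $V$, is an automorphism of $M$. It is definable uniformly in $u$, since $\tau_u(a)$ is the unique $b$ with $\delta(a,b)=u$ and $\delta(b,a)=-u$. After naming $[0,0]$, the structure $M$ is bi-interpretable with the disjoint union of $V$ and the ordered set $[0,1)$. So the structure induced on $V$ is that of a vector space, and $V$ is strongly minimal. It follows that the expansion of $T$ by a subspace $G$ has a model companion, axiomatised by $0\neq G\neq V$.

Take a subspace with $v_0\in G\neq V$. Then $\delta(a,b)\in G$ is an equivalence relation on $\cB$. Let $e$ be the class of $[0,0]$. The automorphism $\tau_u$ of $(M,G)$ fixes $e$ if and only if $u\in G$. We show that $e$ is not weakly coded in any orbit sort.

Let $\Pi$ be the universal cover of $\mathrm{PSL}_2(\mathbb R)$. It is perfect. It is generated by one-parameter subgroups, so it has no proper subgroup of finite index. It acts on $\mathbb R$, the universal cover of the projective line, by increasing bijections commuting with $s\mapsto s+1$, and this translation belongs to $\Pi$. Acting on the first coordinate of $\cB$, and trivially on $V$, the group $\Pi$ acts by automorphisms of $(M,G)$ that fix $e$. One of these automorphisms is $\tau_{v_0}$.

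Suppose that $\gamma=y+G^k$ weakly codes $e$. The $\Pi$-orbit of $\gamma$ is finite, so $\Pi$ fixes $\gamma$. As $\Pi$ fixes $V$ pointwise, it commutes with the action of $V^k$. It therefore acts on $y+V^k$ by translations, hence through an abelian quotient. Since $\Pi$ is perfect, it fixes $y$. In particular the $L$-definable subgroup $\{u\in V\mid\tau_u(y)=y\}$ contains $v_0$. It is infinite, so it equals $V$. Every $\tau_u$ then fixes $\gamma$, and hence $e$. This contradicts $G\neq V$.
\end{ex}

This example relies on a circular order, and it leaves open the case of the generic multiplicative subgroups constructed in~\cite{dE1}.

\begin{question}
Let $T$ be stable and let $V$ be a definable abelian group of infinite exponent whose expansion by a generic subgroup is axiomatisable. Are the imaginaries of this expansion weakly coded in the orbit sorts?
\end{question}

\end{document}
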